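\documentclass[12pt]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\C{\mathcal{C}}
\def\D{\mathcal{D}}
\def\P{\mathcal{P}}
\def\T{\mathcal{T}}
\def\Si{\mathsf{Si}}
\def\So{\mathsf{So}}
\def\Iso{\mathsf{Iso}}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}

\begin{document}

\title{Maximal rigid objects as tilings: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Coelho Sim\~oes which describes the maximal rigid objects of the orbit category $\D^b(KQ)/\Sigma^2\tau$, for $Q$ of type $A_n$, as tilings of an $n$-gon together with loops. The main observation is that, once the clockwise sides of the $n$-gon are set aside, the arrows on each tile form a complete bipartite graph. The connectedness of these objects, which the earlier proofs need in advance, becomes a consequence of the theorem.
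\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be an algebraically closed field and $Q$ a quiver of Dynkin type $A_n$, with $n\geq 3$. Write $\Sigma$ and $\tau$ for the shift and the Auslander-Reiten translation of the bounded derived category $\D^b(KQ)$.

We are concerned with the orbit category $\C(Q)=\D^b(KQ)/\Sigma^2\tau$, whose study goes back to Riedtmann's work on selfinjective algebras \cite{Riedtmann}. Coelho Sim\~oes \cite{CS} represented its indecomposable objects by the arrows, including loops, between the vertices of an $n$-gon. She proved that the maximal rigid objects are the tilings of the $n$-gon by five types of tiles, subject to a condition on isolated vertices, with loops added according to two rules \cite[Theorem 4.17]{CS}. Our aim is to give a simpler proof of this theorem.

The proof in \cite{CS} first shows that a maximal rigid object is connected away from its isolated vertices, by an analysis with several levels of subcases. It then treats cycles, and after that the remaining tiles, in four further cases. Coelho Sim\~oes and Parsons \cite[Section 2]{CSP} later obtained a neater description in a different polygon, valid for the orbit categories by $\Sigma^{m+1}\tau$ for all $m\geq1$. Their theorem is about connected objects, and for $m=1$ they refer to \cite{CS} for the fact that every maximal rigid object is connected. Both papers rule out unwanted configurations one at a time, by finding in each an arrow that could be added.

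Our strategy is to make this argument once, for all tiles. We borrow from \cite{CSP} the division of the indecomposable objects into \textit{short} ones, which lie on the two boundary rows of the AR-quiver, and \textit{long} ones. Apart from crossings, the conditions for adding a long arrow to a rigid object split into a condition on its start and an independent condition on its end. Hence, within a tile of a maximal rigid object, the start of any long arrow is joined to the end of any other. The long arrows on a tile thus form a complete bipartite graph, and since they are sides of a polygon, this graph is a single edge, a path with two edges or a $4$-cycle. This leads directly to the list of tiles, with no appeal to connectedness. The same observation controls the isolated vertices. The two rules for loops turn out to describe maximal sets of pairwise non-neighbouring vertices, and this deals with the loops in both directions of the theorem at once.

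The plan of the paper is the following. Section \ref{secmodel} recalls the model of \cite{CS}, and Section \ref{secext} computes extensions in it. The classification is proved in Section \ref{secclass}, where it appears as Theorem \ref{main}. We assume only the standard facts on derived and orbit categories stated in Section \ref{secmodel}. References to \cite{CS} and \cite{CSP} are for attribution, and none of their results is used.

\section{The geometric model of $\C(Q)$}\label{secmodel}

We start from the usual description of $\D=\D^b(KQ)$ by its AR-quiver $\mathbb{Z}A_n$ (see \cite[I.5]{Happel}, and also \cite[Section 2]{CCS}). The indecomposable objects of $\D$ can be labelled by the pairs of integers $(a,b)$ with $a<b\leq a+n$, in such a way that
\begin{gather}
\tau(a,b)=(a-1,b-1),\qquad \Sigma(a,b)=(b,a+n+1),\label{functors}\\
\Hom_\D((a,b),(c,d))\neq0\iff a\leq c<b\leq d\leq a+n.\label{homs}
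\end{gather}
The category $\C(Q)$ is triangulated, with shift induced by $\Sigma$ \cite{Keller}. Its indecomposable objects are the $\Sigma^2\tau$-orbits of those of $\D$ \cite[Section 1]{BMRRT}, and by definition
\[
\Ext_{\C(Q)}(X,Y)=\bigoplus_{r\in\mathbb{Z}}\Hom_\D(X,\Sigma(\Sigma^2\tau)^rY).
\]

By \eqref{functors}, $\Sigma^2\tau(a,b)=(a+n,b+n)$, so the orbits are the pairs $[i,j]$ of residues modulo $n$. Label the vertices of a regular $n$-gon $\P_n$ clockwise by these residues, and call $i\pm1$ the \textit{neighbours} of $i$. We draw $X=[i,j]$ as a straight arrow with \textit{start} $s(X)=i$ and \textit{end} $t(X)=j$, or as a loop if $i=j$. A basic object, taken up to isomorphism, is then a set of arrows. Two arrows \textit{cross} if they meet and have four distinct endpoints.

\begin{definition}
The arrows $[i,i]$ and $[i,i+1]$ are \textit{short}. All other arrows, including $[i+1,i]$, are \textit{long}.
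\end{definition}

By a \textit{noncrossing bipartite graph} we mean a set $G$ of pairwise noncrossing arrows such that no vertex is both the start of an arrow and the end of an arrow. In particular, $G$ has no loops. Each vertex of $\P_n$ is then a \textit{source}, a \textit{sink} or \textit{isolated}, according to whether it is a start, an end or neither. We write $\So$, $\Si$ and $\Iso$ for these three sets.

The arrows of $G$ cut $\P_n$ into convex polygons, the \textit{tiles} of $G$. Two distinct vertices lie on a common tile if and only if the segment between them crosses no arrow of $G$, and an arrow of $G$ joining two vertices of a tile is a side of that tile. A side of a tile is \textit{open} if it is not an arrow of $G$. Any side of a tile other than a long arrow of $G$ is a side of $\P_n$.

\section{Ext-groups of short and long arrows}\label{secext}

Call two arrows $X$ and $Y$ \textit{compatible} if $\Ext_{\C(Q)}(X,Y)=0=\Ext_{\C(Q)}(Y,X)$. The next lemma arranges the criteria of \cite[Section 3]{CS} in the form we need.

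\begin{lemma}\label{ext}
An arrow $Y$ is incompatible with:
\begin{enumerate}
\item the loop $[i,i]$ if and only if $s(Y)=i-1$ or $t(Y)=i+1$;
\item the arrow $[i,i+1]$ if and only if $s(Y)=i+1$ or $t(Y)=i$;
\item a long arrow $[i,j]$ if and only if $s(Y)\neq i$, $t(Y)\neq j$, and one of the following holds: $Y$ crosses $[i,j]$, or $t(Y)\in\{i,i+1\}$, or $s(Y)\in\{j-1,j\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
After a rotation, the given arrow is $X=[0,j]$ with $1\leq j\leq n$. Let $Y=[k,l]$. By \eqref{functors} and \eqref{homs}, $\Hom_\D((a,b),\Sigma(c,d))\neq0$ if and only if $c<a\leq d<b\leq c+n+1$. Substituting $(0,j)$ first for $(a,b)$ and then for $(c,d)$, we get, modulo $n$,
\begin{align*}
\Ext_{\C(Q)}(X,Y)\neq0&\iff k\in\{j-1,\ldots,n-1\}\text{ and }l\in\{0,\ldots,j-1\},\\
\Ext_{\C(Q)}(Y,X)\neq0&\iff k\in\{1,\ldots,j\}\text{ and }l\in\{j+1,\ldots,n+1\}.
\end{align*}
The values $j=n$ and $j=1$ give (1) and (2). For $1<j<n$, the two ranges for $k$ cover all vertices but $0$ and overlap in $\{j-1,j\}$, while the two ranges for $l$ cover all vertices but $j$ and overlap in $\{0,1\}$. So incompatibility requires $k\neq0$ and $l\neq j$, and this is sufficient when $k$ or $l$ lies in its overlap. When neither does, the two conditions read $0<l<j<k<n$ and $0<k<j<l<n$, which are the two ways for $Y$ to cross $X$.
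\end{proof}

An object $T$ is \textit{rigid} if $\Ext_{\C(Q)}(T,T)=0$. By the lemma, every arrow is rigid. So the (basic) rigid objects are the sets of pairwise compatible arrows, and the \textit{maximal rigid} objects are the maximal such sets. The lemma also shows that deleting the loops from a rigid object $T$ leaves a noncrossing bipartite graph $T'$. By the sources, sinks, isolated vertices and tiles of $T$ we always mean those of $T'$.

The involution $[i,j]\mapsto[-j,-i]$ preserves compatibility and shortness, and it interchanges sources and sinks. The word \textit{dually} will refer to this symmetry.

\begin{definition}
Let $T$ be a rigid object. A vertex $i$ is a \textit{free start} if every arrow of $T$ ending at $i$ or $i+1$ starts at $i$. Dually, $j$ is a \textit{free end} if every arrow of $T$ starting at $j-1$ or $j$ ends at $j$. Loops count as arrows here.
\end{definition}

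\begin{cor}\label{free}
A long arrow $[i,j]$ is compatible with all the arrows of a rigid object $T$ if and only if it crosses none of them, $i$ is a free start and $j$ is a free end. In particular, each long arrow of $T$ goes from a free start to a free end.
\end{cor}

\begin{proof}
This restates Lemma \ref{ext} (3), since $j\notin\{i,i+1\}$ and $i\notin\{j-1,j\}$.
\end{proof}

\section{Classification of the maximal rigid objects}\label{secclass}

We begin with two lemmas on the long arrows of a maximal rigid object $T$. The endpoints of these arrows will be called the \textit{anchors} of $T$.

\begin{lemma}\label{onelong}
Every tile of a maximal rigid object $T$ has a long arrow of $T$ as a side.
\end{lemma}

\begin{proof}
A tile other than $\P_n$ itself has a diagonal as a side, so it is enough to show that $T$ has a long arrow. Suppose not. Take $X\in T$ and let $i=s(X)$. The short arrows ending at $i$ or $i+1$ are $[i-1,i]$, $[i,i]$, $[i,i+1]$ and $[i+1,i+1]$, and by Lemma \ref{ext} the only one compatible with $X$ is $X$ itself. Hence the start of each arrow of $T$ is a free start and, dually, its end is a free end. If $T$ has a second arrow $Y$, then $t(Y)\neq i,i+1$, and the long arrow $[i,t(Y)]$ can be added to $T$ by Corollary \ref{free}. If $T=\{X\}$, then $[i,i+2]$ can be added, by Lemma \ref{ext} (3). Both contradict maximality.
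\end{proof}

The next lemma is the key step.

\begin{lemma}\label{key}
Let $T$ be a maximal rigid object.
\begin{enumerate}
\item If $i$ is a free start, $j$ is the end of a long arrow of $T$, and $i$ and $j$ lie on a common tile, then $[i,j]$ is a long arrow of $T$.
\item Every free start is an anchor.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $j$ were $i$ or $i+1$, every arrow of $T$ ending at $j$ would start at $i$ and be short. So $[i,j]$ is long. It crosses no arrow of $T$ and $j$ is a free end, so it belongs to $T$ by Corollary \ref{free} and maximality.

(2) Choose a tile containing the free start $i$. By Lemma \ref{onelong}, it contains a vertex $j$ as in (1).
\end{proof}

\subsection{Isolated vertices}

As a first application, we recover the necessary conditions of \cite[4.2, 4.12]{CS}.

\begin{prop}\label{isolated}
Let $i$ be an isolated vertex of a maximal rigid object $T$. Then $T$ has loops at both neighbours of $i$ and no loop at $i$. Moreover,
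\begin{equation}\label{I}
i-2\notin\So,\qquad i+2\notin\Si,\qquad i\pm1,\ i\pm3\notin\Iso.\tag{I}
\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{key} (2), $i$ is not a free start. As $i$ is isolated, this implies that some arrow of $T$ ends at $i+1$. By Lemma \ref{ext} (1) there is no loop at $i$, so no arrow of $T$ ends at $i$. Since $[i,i+1]\notin T$, maximality and Lemma \ref{ext} (2) now give an arrow of $T$ starting at $i+1$. Thus $i+1$ is both a start and an end in $T$. This cannot happen in $T'$, so there is a loop at $i+1$. Dually, there is a loop at $i-1$.

By Lemma \ref{ext} (1), no arrow of $T$ starts at $i-2$ or ends at $i+2$. This gives the first two conditions in \eqref{I} and excludes loops at $i\pm2$. Hence each of $i\pm1$ and $i\pm3$ has a neighbour without a loop, and is not isolated by the first paragraph.
\end{proof}

\subsection{Tilings}

The tiles below are those pictured in \cite[4.11]{CS}, where the two alternatives in types C and E are called $C_1,C_2$ and $E_1,E_2$. All five types appear in Figure \ref{fig}.

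\begin{definition}\label{deftiling}
A \textit{tiling} of $\P_n$ is a noncrossing bipartite graph in which every isolated vertex satisfies \eqref{I} and every tile is of one of the following types.
\begin{center}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|l|l|l}
Type & Vertices, clockwise & Arrows & Conditions\\ \hline
A & $i,\ldots,j,k$ & $[k,i],[k,j]$ & $j=i+1$ or $j=i+2$\\
B & $i,\ldots,j,k$ & $[i,k],[j,k]$ & $j=i+1$ or $j=i+2$\\
C & $i,j,k,l$ & $[j,k],[l,k],[l,i]$ & $j=i+1$; \ $k=j+1$ or $l=i-1$\\
D & $i,j,k,l$ & $[i,j],[k,j],[k,l],[i,l]$ & $j\neq i+1$ and $l\neq k+1$\\
E & $i,i+1,j$ & either $[i,j]$ or $[j,i]$ & $j=i+2$
\end{tabular}
\end{center}
The sides not listed as arrows are open. Except in type D, they form the \textit{open boundary} of the tile, which runs clockwise along $\P_n$ from $i$ to $j$. If it has two sides, the vertex $i+1$ between them is isolated.
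\end{definition}

\begin{prop}\label{tiles}
If $T$ is a maximal rigid object, then $T'$ is a tiling.
\end{prop}

\begin{proof}
Condition \eqref{I} holds by Proposition \ref{isolated}. We claim that
\begin{equation}\label{star}
\text{each arrow $[x,x+1]$ of $T$ has exactly one anchor as an endpoint.}\tag{$*$}
\end{equation}
If the source $x$ and the sink $x+1$ were both anchors, the arrow would be long by Lemma \ref{key} (1). If $x$ is not an anchor, then it is not a free start, so some $Y\in T$ with $s(Y)\neq x$ ends at $x$ or $x+1$. Lemma \ref{ext} (2) gives $t(Y)\neq x$ and $s(Y)\neq x+1$. So $Y$ is a long arrow ending at $x+1$, which proves the claim.

Now fix a tile $\T$, and suppose that its anchors are $p$ sources and $q$ sinks. By Lemma \ref{key} (1), the long arrows on $\T$ form the complete bipartite graph on these anchors. We have $p,q\geq1$ by Lemma \ref{onelong}, and $p,q\leq2$ because only two sides of $\T$ meet at each vertex. If $p=q=2$, then $\T$ is of type D.

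Otherwise the long arrows form an unoriented path of length one or two through all the anchors of $\T$. The other sides of $\T$ run clockwise along $\P_n$ from one endpoint $u$ of this path to the other, $v$. By \eqref{star}, the only possible arrows among them are $[u,u+1]$ and $[v-1,v]$, each of which prolongs the path to a vertex that is not an anchor. If both occur, then $u$ is a source and $v$ is a sink, so the path has length one; also, the sink $u+1$ differs from the source $v-1$. In every case, then, the arrows on $\T$ form a path of length at most three. The open sides run clockwise from one of its endpoints, $i$, to the other, $j$. The vertices strictly between $i$ and $j$ are isolated, so $j\in\{i+1,i+2\}$ by \eqref{I}.

Length one gives type E, as $\T$ has at least three vertices, and length two gives type A or B. A path of length three includes a short arrow, and by duality we may take it to be $[u,u+1]=[i-1,i]$. Then $i-1$ is a source, so $i+1$ is not isolated, by \eqref{I}. Hence $j=i+1$ and $\T$ is of type C.
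\end{proof}

In the other direction we only have to inspect the list of tiles, as in \cite[4.14]{CS}.

\begin{prop}\label{converse}
A tiling $G$ is rigid, and it contains every arrow from a source to a sink that is compatible with all the arrows of $G$.
\end{prop}

\begin{proof}
Suppose that two arrows of $G$ are incompatible. As $G$ is noncrossing and bipartite, Lemma \ref{ext} leaves one possibility: one of them starts at a vertex $x$, the other ends at $x+1$, and neither is $[x,x+1]$. Consider the tile containing the side of $\P_n$ from $x$ to $x+1$. In Definition \ref{deftiling}, no open side leads clockwise from a source to a sink, so this side is the short arrow $[x,x+1]$. The arrows in type D and the arrow $[l,k]$ in type C are long, and every other arrow in the table meets an open side of its tile. So at one of $x$ and $x+1$ the tile fills the whole angle of $\P_n$, and $[x,x+1]$ is the only arrow there. This is a contradiction.

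An arrow as in the statement crosses no arrow of $G$, so it joins a source to a sink on a common tile. The only such arrow missing from the table is the long arrow $[j,i]$ in type C. Since $k=j+1$ or $l=i-1$, it is incompatible with $[l,k]$ by Lemma \ref{ext} (3).
\end{proof}

\subsection{Loops}

Let $G$ be a tiling. The rules of \cite[4.15]{CS} for adding loops to $G$ are as follows.
\begin{itemize}
\item[$(L_1)$] Put a loop at each vertex $i\notin\Iso$ with $i-1\notin\So$, $i+1\notin\Si$ and $i\pm2\notin\Iso$.
\item[$(L_2)$] Wherever two neighbouring vertices have received loops, delete one of the two.
\end{itemize}
If $(L_1)$ puts loops at $i$ and $i+1$, then $i-1,i$ are sinks and $i+1,i+2$ are sources, and $(L_2)$ is phrased in \cite{CS} in terms of this configuration.

Call a set of vertices \textit{sparse} if no two of its elements are neighbours, and put
\[
U=\{i\notin\Iso\mid i-1\notin\So,\ i+1\notin\Si\},\qquad N=\{i\pm1\mid i\in\Iso\}.
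\]
For a set $L$ of non-isolated vertices, let $G_L$ be $G$ together with a loop at each vertex of $L$. By Proposition \ref{converse} and Lemma \ref{ext} (1),
\begin{equation}\label{sparse}
G_L\text{ is rigid}\iff L\text{ is a sparse subset of }U.
\end{equation}

\begin{lemma}\label{loops}
The rules $(L_1)$ and $(L_2)$ produce exactly the objects $G_L$ for which $L$ is a maximal sparse subset of $U$ containing $N$.
\end{lemma}

\begin{proof}
By \eqref{I}, $N$ is a sparse subset of $U$. The set $U_1$ selected by $(L_1)$ consists of the elements of $U$ with no neighbour in $N$. Thus every sparse subset of $U$ containing $N$ lies in $U_1$, and every maximal sparse subset of $U_1$ contains $N$. So the sets $L$ in the statement are the maximal sparse subsets of $U_1$. If $i-1,i+1\in U$, then $i$ is isolated, so $U_1$ does not contain three consecutive vertices. Its maximal sparse subsets are therefore obtained by deleting one vertex from each pair of neighbours, which is $(L_2)$.
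\end{proof}

We can now deduce the classification.

\begin{thm}[{\cite[Theorem 4.17]{CS}}]\label{main}
Let $n\geq3$. Sending an object to its set of arrows gives a bijection from the maximal rigid objects of $\C(Q)$ to the tilings of $\P_n$ equipped with loops according to $(L_1)$ and $(L_2)$.
\end{thm}

\begin{proof}
Let $T$ be maximal rigid. By Propositions \ref{tiles} and \ref{isolated}, we have $T=G_L$ for a tiling $G$ and a set $L\supseteq N$ of non-isolated vertices. By \eqref{sparse}, $L$ is a maximal sparse subset of $U$, and Lemma \ref{loops} applies.

Conversely, let $G$ be a tiling and $L$ a maximal sparse subset of $U$ containing $N$. Then $G_L$ is rigid by \eqref{sparse}. Let $X$ be an arrow such that $G_L\cup\{X\}$ is rigid. Since $N\subseteq L$, Lemma \ref{ext} (1) shows that $X$ neither starts nor ends at an isolated vertex of $G$. If $X$ is a loop, then $X\in G_L$ by the maximality of $L$. Otherwise $G\cup\{X\}$ is a noncrossing bipartite graph, so $X$ goes from a source of $G$ to a sink of $G$, and $X\in G$ by Proposition \ref{converse}. Hence $G_L$ is maximal rigid.
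\end{proof}

\begin{remark}
The arrows on each tile of a tiling form a path or a cycle, and any two tiles are linked by a chain of tiles in which consecutive ones share an arrow. So a maximal rigid object is connected away from its isolated vertices, which is \cite[Proposition 4.4]{CS}.
\end{remark}

\subsection{Example}

Figure \ref{fig} shows a tiling of $\P_9$. Its short arrows are $[4,5]$ and $[8,9]$, and its long arrows are $[1,3]$, $[4,3]$, $[4,6]$, $[1,6]$, $[7,6]$ and $[8,6]$. The long arrows form a single edge on the tiles A and E, a path of length two on B and C, and a $4$-cycle on D. Here $U=\{1,3,6,7\}$ and $N=\{1,3\}$. The tiling therefore underlies two maximal rigid objects, with loops at $1,3,6$ and at $1,3,7$ respectively.

\begin{figure}[!ht]
\centering
\begin{tikzpicture}[>=stealth]
\foreach \k in {1,...,9}{
  \coordinate (v\k) at ({130-40*\k}:3);
  \node at ({130-40*\k}:3.45) {$\k$};
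}
\draw[dotted] (v1)--(v2)--(v3)--(v4)--(v5)--(v6)--(v7)--(v8)--(v9)--cycle;
\foreach \a/\b in {1/3,4/3,4/5,4/6,1/6,7/6,8/6,8/9}{
  \draw[->,thick,shorten >=4pt,shorten <=3pt] (v\a)--(v\b);
}
\foreach \k in {1,4,7,8}{\draw[fill=white] (v\k) circle (2.5pt);}
\foreach \k in {3,5,6,9}{\fill (v\k) circle (2.5pt);}
\node at (v2) {$\times$};
\node at (-70:2.57) {\small A};
\node at (-150:2.57) {\small B};
\node at (-1.5,0.75) {\small C};
\node at (1.1,-0.2) {\small D};
\node at (50:2.57) {\small E};
\end{tikzpicture}
\caption{A tiling with one tile of each type. Sources are marked $\circ$, sinks $\bullet$ and the isolated vertex $\times$.}
\label{fig}
\end{figure}

\end{document}
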